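\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\alb{\boldsymbol{\alpha}}
\def\btb{\boldsymbol{\beta}}
\def\lab{\boldsymbol{\lambda}}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\g{\mathbf g}
\def\w{\mathbf w}
\def\tb{\mathbf t}
\def\mi{\mathfrak m}
\def\nn{\mathfrak n}
\def\ai{\mathfrak a}
\def\bi{\mathfrak b}
\def\ci{\mathfrak c}
\def\vi{\mathfrak v}
\def\zi{\mathfrak z}
\def\HH{\mathcal H}
\def\Sc{\mathcal S}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\D{\mathcal D}

\begin{document}

\title[The $a_i$-invariants of powers of ideals]{The $a_i$-invariants of powers of cover ideals and of homogeneous ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

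\begin{abstract}
Let $J(\HH)$ be the cover ideal of a hypergraph $\HH$. We prove that, up to a linear term, the functions $a_i(R/J(\HH)^s)$ of $s\geqslant 2$ are exactly the asymptotically quasi-linear functions with values in $\Z\cup\{-\infty\}$. In particular they need not be asymptotically linear, or even have an asymptotic slope. For homogeneous ideals in characteristic zero, $a_2(R/I^s)$ can encode any Diophantine equation, and the asymptotic vanishing of $H^2_{\mi}(R/I^s)$ is undecidable. We also find ideals for which $H^i_{\mi}(R/I^s)$ has finite length for all $s$, but this length is not $O(s^{\dim R})$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $R$ denotes a standard graded polynomial ring over a field $K$, with maximal homogeneous ideal $\mi$. The {\it $a_i$-invariant} of a finitely generated graded $R$-module $M$ is the top degree of its $i$-th local cohomology module,
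$$a_i(M):=\max\{t\mid H^i_{\mi}(M)_t\ne 0\},$$
and it is $-\infty$ when that module vanishes. The largest of the numbers $a_i(M)+i$ is the {\it Castelnuovo-Mumford regularity} $\reg M$.

For a homogeneous ideal $I$, the function $\reg R/I^s$ is linear for large $s$ \cite{CHT,K}. Much less is known about the individual functions $a_i(R/I^s)$. The first one, $a_0(R/I^s)$, is asymptotically linear or $-\infty$ (see \cite{HNT}), while an example of Cutkosky \cite{C} shows that the others need not be. For monomial ideals, Hoa and Trung \cite{HoT} proved that every $a_i(R/I^s)$ is asymptotically quasi-linear (see also \cite{Ho}). They showed that $a_i(R/I^s)/s$ has a limit for $i=\dim R/I$, and that it has one for all $i$ if $I^s$ is replaced by its integral closure. Hang and Trung \cite{HaT} obtained asymptotic linearity for cover ideals of unimodular hypergraphs, and left open whether it holds for all monomial ideals. We are thus led to two questions:
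\medskip
\begin{enumerate}
\item Which functions have the form $a_i(R/I^s)$ with $I$ a monomial ideal? Are they asymptotically linear, or does $a_i(R/I^s)/s$ at least converge?
\item How does $H^i_{\mi}(R/I^s)$ depend on $s$ when $I$ is an arbitrary homogeneous ideal?
\end{enumerate}
\medskip

In this paper we answer the first question completely up to a linear term, and we show that squarefree ideals already give all the possibilities. For the second question we show that periodicity, decidability and the expected order of growth all fail.

We need some terminology. A {\it hypergraph} $\HH$ on $[n]:=\{1,\ldots,n\}$ is given by a family $\mathcal E$ of nonempty subsets of $[n]$, and its {\it cover ideal} is
$$J(\HH):=\bigcap_{E\in\mathcal E}(x_j\mid j\in E)\subseteq R=K[x_1,\ldots,x_n].$$
Every nonzero proper squarefree monomial ideal has this form. A function $f$ with values in $\Z\cup\{-\infty\}$ is {\it asymptotically quasi-linear} if there are positive integers $p$ and $s_0$ such that, for $s\geqslant s_0$ in any one residue class modulo $p$, either $f(s)$ is always $-\infty$, or $f(s)$ is a polynomial in $s$ of degree at most one with rational coefficients.

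Our main result is a converse to the theorem of Hoa and Trung.

\medskip

\noindent{\bf Theorem \ref{T1}.} {\it For a function $f\colon\{2,3,\ldots\}\to\Z\cup\{-\infty\}$ the following are equivalent:
\begin{enumerate}
\item $f$ is asymptotically quasi-linear;
\item for every large integer $d$ there are a hypergraph $\HH$ and an index $i$ such that $a_i(R/J(\HH)^s)=f(s)+ds$ for all $s\geqslant2$;
\item there are a monomial ideal $I$ and integers $i,d$ such that $a_i(R/I^s)=f(s)+ds$ for all $s\geqslant 2$.
\end{enumerate}}

\medskip

Hence the question of Hang and Trung has a negative answer. The slope of $a_i(R/J(\HH)^s)$ can depend on the residue class of $s$, and $H^i_{\mi}(R/J(\HH)^s)$ can vanish on any prescribed asymptotically periodic set of exponents $s\geqslant2$. Periodic behavior was known for the depth and the regularity of symbolic powers of monomial ideals \cite{DHNT,NT}, whose Rees algebras are not standard graded. It was also known in the non-monomial counterexamples to tameness \cite{CCHS,CH}.

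The $a_i$-invariants of monomial ideals are governed by linear integer programs. For homogeneous ideals the constraints can be arbitrary polynomials. We write $|\lab|$ for the sum of the coordinates of $\lab$.

\medskip

\noindent{\bf Theorem \ref{T2}.} {\it Assume that $K$ has characteristic zero. For every $P\in\Z[\lambda_1,\ldots,\lambda_k]$ and $\w\in\N^k$ there is a homogeneous ideal $I$ such that, for all $s\geqslant 1$,
$$a_2(R/I^s)=3s+\max\{\w\cdot\lab\mid \lab\in\N^k,\ |\lab|=s,\ P(\lab)=0\}.$$}

For instance, $H^2_{\mi}(R/I^s)$ can vanish exactly when $s$ is $1$ or a prime. It also follows that no algorithm decides whether $H^2_{\mi}(R/I^s)=0$ for $s\gg0$.

The last result concerns the length $\ell(H^i_{\mi}(R/I^s))$. For $i=0$ and in characteristic zero, its quotient by $s^{\dim R}$ converges \cite{CHST}. Dao and Monta\~no \cite{DM1} asked whether the same is true for every $i$ for which the lengths are finite. They proved that the quotient is bounded as soon as the lowest degree of $H^i_{\mi}(R/I^s)$ has a linear lower bound. In \cite{DM2} they established such a bound under extra hypotheses, and a polynomial bound in general. We show that their question also has a negative answer.

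\medskip

\noindent{\bf Theorem \ref{T3}.} {\it Assume that $K$ is not algebraic over a finite field, and let $k\geqslant3$. There are a homogeneous ideal $I$ in $7k+10$ variables and $\varepsilon>0$ such that $H^{k+2}_{\mi}(R/I^s)$ has finite length for all $s$ and vanishes for odd $s$, while for large even $s$ it has length at least $\varepsilon s^{k(k-1)}$ and is nonzero in some degree at most $-\varepsilon s^{k-1}$.}

\medskip

The proofs rest on one device. We attach to our data an auxiliary ideal whose powers have {\it holes}, that is, monomials which are missing but appear when a single factor is taken from a slightly larger ideal. The holes allow us to treat a bounded number of the $s$ factors of $I^s$ differently from the others. Powers with holes were used to prescribe depth functions in \cite{HNTT}. In the squarefree case we use the ideal of the well-known clutter $Q_6$ (see \cite{S}). We separate its holes from the rest of the local cohomology by means of Takayama's formula \cite{T} and the expansion of Bayati and Herzog \cite{BH}.

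There are three sections. Section 1 computes the local cohomology of expansions. Section 2 constructs ideals whose powers contain prescribed modules. Section 3 proves the three theorems.

\section{Preliminary}

When no support is indicated, $H^i(-)$ is local cohomology at the maximal homogeneous ideal of the ambient polynomial ring. For a multigraded module $H$, we write $H_{\geqslant0}$ for the sum of the components whose multidegree has no negative coordinate.

Let $I\subseteq R=K[x_1,\ldots,x_n]$ be a monomial ideal and let $\alb\in\Z^n$. Put $G_{\alb}:=\{j\mid\alpha_j<0\}$ and
$$\Delta_{\alb}(I):=\big\{F\subseteq[n]\setminus G_{\alb}\ \big|\ \x^{\alb}\notin IR[x_j^{-1}\mid j\in F\cup G_{\alb}]\big\}.$$

\begin{lem}[\cite{T}]\label{TA}
$\dim_KH^i_{\mi}(R/I)_{\alb}=\dim_K\widetilde H_{i-|G_{\alb}|-1}(\Delta_{\alb}(I);K)$.
\end{lem}

Consider two sets of variables, $\x$ and $\y=\{y_1,\ldots,y_k\}$. For a monomial ideal $Q\subseteq K[\x,\y]$ and a monomial $\omega\in K[\x]$, set
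$$Q[\omega]:=(Q:\omega)\cap K[\y],$$
so that $Q=\bigoplus_\omega\omega\, Q[\omega]$. We call a monomial ideal of $K[\y]$ {\it degenerate} if some $y_j$ divides none of its minimal generators. The zero ideal and the unit ideal are degenerate.

Fix $q\geqslant1$, and let $\y^*$ consist of $k$ groups of variables $y_{j1},\ldots,y_{jq}$. The {\it expansion} $Q^*\subseteq K[\x,\y^*]$ is obtained by replacing $y_j$ with the ideal $(y_{j1},\ldots,y_{jq})$ in every monomial generator of $Q$ \cite{BH}. It is clear that $(Q^s)^*=(Q^*)^s$, that $Q^*[\omega]=Q[\omega]^*$, and that $Q^*$ is squarefree if $Q$ is. For $\btb\in\N^{kq}$, let $\bar\btb\in\N^k$ be the vector of the sums of its coordinates in each group.

\begin{lem}\label{EXP}
Let $L\subseteq K[\y]$ be a monomial ideal, $i<q$ and $\btb\in\Z^{kq}$. Then
$$\dim_KH^i(K[\y^*]/L^*)_{\btb}=\begin{cases}\dim_KH^i(K[\y]/L)_{\bar\btb}&\text{if }\btb\in\N^{kq},\\0&\text{otherwise.}\end{cases}$$
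If $L$ is degenerate, then $H^i(K[\y^*]/L^*)=0$.
\end{lem}

\begin{proof}
We apply Lemma \ref{TA}. If $G_{\btb}$ contains a whole group, then $i-|G_{\btb}|-1<-1$ and the homology is zero. Suppose that $G_{\btb}$ meets a group but misses one of its elements $v$. After the variables of $G_{\btb}$ are inverted, $L^*$ is generated by monomials not involving this group. So $\Delta_{\btb}(L^*)$ is void or a cone with apex $v$.

Let $\btb\in\N^{kq}$, and let $\pi$ send each variable to the index of its group. By the definition of $L^*$,
$$\Delta_{\btb}(L^*)=\{F\mid\pi(F)\in\Delta_{\bar\btb}(L)\}.$$
Any section $\iota$ of $\pi$ is simplicial, and $F\cup\iota\pi(F)$ is a face for every face $F$. Hence $\pi$ is a homotopy equivalence. Finally, if $L$ is degenerate, then $\Delta_{\bar\btb}(L)$ is void or a cone.
\end{proof}

This lemma alone gives a non-linear $a_i$-invariant.

\begin{exm}
Let $L\subseteq K[y_1,\ldots,y_5]$ be the Stanley-Reisner ideal of the pentagon and let $q=3$. Then $I:=L^*$ is the edge ideal of a graph with $15$ vertices. For $\btb\in\N^5$, the complex $\Delta_{\btb}(L^s)$ is a subcomplex of the pentagon. It is the whole pentagon if and only if any three cyclically consecutive coordinates of $\btb$ have sum at most $s-1$. This forces $3|\btb|\leqslant5(s-1)$, and the best integer value is attained by adding a multiple of $(1,1,1,1,1)$ to $\mathbf 0$, $(1,0,0,0,0)$ or $(1,1,0,1,0)$. Therefore
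$$a_2(R/I^s)=\left\lfloor\frac{5(s-1)}3\right\rfloor\quad\text{for all }s\geqslant1.$$
\end{exm}

\begin{lem}\label{ISO}
Let $Q\subseteq K[\x,\y]$ be a monomial ideal such that $Q[\omega]$ is degenerate for all but finitely many $\omega$, and let $R:=K[\x,\y^*]$. For $i<q$ there is an isomorphism of graded vector spaces
$$H^i_{\mi}(R/Q^*)\cong\bigoplus_\omega H^i(K[\y^*]/Q[\omega]^*)(-\deg\omega).$$
\end{lem}

\begin{proof}
The right-hand side is $H^i_{(\y^*)}(R/Q^*)$. By Lemma \ref{EXP}, only finitely many $\omega$ contribute to it when $i<q$, so it is killed by a power of $(\x)$. Thus, in the spectral sequence
$$H^a_{(\x)}H^b_{(\y^*)}(R/Q^*)\Longrightarrow H^{a+b}_{\mi}(R/Q^*),$$
all terms with $a>0$ and $b<q$ are zero. The lemma follows.
\end{proof}

\begin{lem}\label{GCD}
Let $L\subseteq K[y_1,\ldots,y_k]$ be a nonzero monomial ideal, and let $\gamma$ be the greatest common divisor of its generators. Put $S:=K[\y,u_1,v_1,\ldots,u_r,v_r]$ and $L':=L\cdot(u_1,v_1)\cdots(u_r,v_r)$.
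\begin{enumerate}
\item If some $y_j$ does not divide $\gamma$, then $H^{k+r-1}(S/L')_{\geqslant0}=0$.
\item If $\gamma=y_1\cdots y_k$, then $H^{k+r-1}(S/L')_{\geqslant0}$ is $K$ in multidegree zero.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H^j(S)_{\geqslant0}=0$ for all $j$, the space in question is $H^{k+r}(L')_{\geqslant0}$. For the ideal $(u,v)$ of $K[u,v]$, the space $H^j((u,v))_{\geqslant0}$ is $K$ in multidegree zero if $j=1$, and is zero otherwise. The K\"unneth formula gives $H^{k+r}(L')_{\geqslant0}\cong H^k(L)_{\geqslant0}$. The support of $(\gamma)/L$ has codimension at least two, so $H^k(L)\cong H^k((\gamma))$. The last module has dimension one in the multidegrees $\btb$ with $\beta_j<\deg_{y_j}\gamma$ for all $j$, and is zero in the others.
\end{proof}

\section{Holes of powers of ideals}

We begin with the squarefree construction. In $K[z_1,\ldots,z_6]$ let $\ai$ be the ideal generated by
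$$m_1:=z_1z_3z_5,\quad m_2:=z_2z_4z_5,\quad m_3:=z_1z_4z_6,\quad m_4:=z_2z_3z_6.$$
Put $b:=z_2z_3z_5$, $b':=z_1z_4z_5$ and $h:=z_1\cdots z_6$. Then
\begin{equation}\label{REL}
bb'=m_1m_2,\qquad bm_3=b'm_4=h,\qquad b^2m_3=m_1m_2m_4.
\end{equation}
For $s\geqslant2$, an {\it $s$-hole} is a product of $h$ and $s-2$ of the monomials $m_l$, with repetitions allowed. It has degree $3s$. For a monomial $\zeta\in K[z_1,\ldots,z_6]$, set
$$\Lambda_s(\zeta):=\{(i,j)\in\N^2\mid i+j\leqslant s,\ \zeta\in b^i(b')^j\ai^{s-i-j}\},$$
ordered componentwise.

\begin{lem}\label{HOLE}
Let $s\geqslant 2$. If $\zeta$ is an $s$-hole, the minimal elements of $\Lambda_s(\zeta)$ are $(1,0)$ and $(0,1)$. Otherwise $\Lambda_s(\zeta)$ has at most one minimal element, and such an element has a zero coordinate.
\end{lem}

\begin{proof}
The degree of each $m_l$ in $z_2,z_4,z_6$ is even, and that of $h$ is odd. So an $s$-hole is not in $\ai^s$, and the first assertion follows from \eqref{REL}.

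Since $bb'\in\ai^2$, every minimal element has a zero coordinate. Suppose that there are two of them. They are $(i,0)$ and $(0,j)$ with $i,j\geqslant1$, and we must show that $\zeta$ is an $s$-hole. Choose a product $\mu$ of $s-i$ generators of $\ai$ such that $b^i\mu$ divides $\zeta$.

The degrees of $m_1,m_2,m_3,m_4,b,b'$ in the variables $z_1,z_4,z_6$ are $1,1,3,1,0,2$. As $(0,j)\in\Lambda_s(\zeta)$, the degree of $\zeta$ in these variables is at least $s$. If $m_3$ is not one of the factors of $\mu$, the corresponding degree of $b^i\mu$ is $s-i$, so $z_lb^i\mu$ divides $\zeta$ for some $l\in\{1,4,6\}$. But $z_lb\in\ai$ for these $l$. Hence $(i-1,0)\in\Lambda_s(\zeta)$, a contradiction.

Thus $m_3$ is a factor of $\mu$. The last relation in \eqref{REL} and the minimality of $i$ give $i=1$, so $b\mu$ is an $s$-hole. Each variable $z_l$ is the only common variable of two generators of $\ai$, so $z_lh\in\ai^2$. Since $\zeta\notin\ai^s$, we conclude that $\zeta=b\mu$.
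\end{proof}

Let $\T$ be a finite set, whose elements we call {\it marks}. Suppose given squarefree monomial ideals $N_T\subseteq K[\x,\y]$, for $T\subseteq\T$, such that $N_T\supseteq N_{T'}$ whenever $T\subseteq T'$. Define
\begin{equation}\label{MS}
M_s:=\sum N_{T_1}\cdots N_{T_s},
\end{equation}
where the sum is over all sequences of pairwise disjoint, possibly empty, sets $T_1,\ldots,T_s$ with union $\T$. In words, each mark is placed on one of $s$ positions.

For each mark $\rho$ take new variables $z_{\rho1},\ldots,z_{\rho6},u_\rho,v_\rho$. Let $\ai_\rho,b_\rho,b'_\rho$ be the corresponding copies of $\ai,b,b'$, and let $\bi_\rho:=(u_\rho b_\rho,v_\rho b'_\rho)$. The ideal
\begin{equation}\label{QQ}
Q:=\sum_{T\subseteq\T}N_T\prod_{\rho\in T}\bi_\rho\prod_{\rho\notin T}\ai_\rho
\end{equation}
is squarefree. When we apply Section 1 to its powers, we count the $z_{\rho l}$ among the variables $\x$, and the $u_\rho,v_\rho$ among the variables $\y$. The next lemma recovers $M_s$ from $Q^s$.

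\begin{lem}\label{MARK}
Let $s\geqslant2$, let $\omega\in K[\x]$ be a monomial, and for each mark $\rho$ let $\zeta_\rho$ be a monomial in $z_{\rho1},\ldots,z_{\rho6}$. If every $\zeta_\rho$ is an $s$-hole, then
$$Q^s\Big[\omega\prod_\rho\zeta_\rho\Big]=M_s[\omega]\cdot\prod_\rho(u_\rho,v_\rho).$$
Otherwise the ideal on the left is degenerate.
\end{lem}

\begin{proof}
For $\mathbf k\in\{0,\ldots,s\}^{\T}$, let $M_{s,\mathbf k}$ be the sum of the products $N_{T_1}\cdots N_{T_s}$ in which each $\rho$ belongs to exactly $k_\rho$ of the sets $T_l$. Expanding $Q^s$ gives
$$Q^s\Big[\omega\prod_\rho\zeta_\rho\Big]=\sum M_{s,(i_\rho+j_\rho)_\rho}[\omega]\cdot\prod_\rho u_\rho^{i_\rho}v_\rho^{j_\rho},$$
where $(i_\rho,j_\rho)$ runs over $\Lambda_s(\zeta_\rho)$ for each $\rho$. Removing a mark from $T$ can only enlarge $N_T$, so lowering $\mathbf k$ can only enlarge $M_{s,\mathbf k}$. We may therefore restrict the sum to minimal elements of the sets $\Lambda_s(\zeta_\rho)$. Now apply Lemma \ref{HOLE}. If all $\zeta_\rho$ are $s$-holes, we get the stated formula. If some $\zeta_\rho$ is not, then $u_\rho$ or $v_\rho$ occurs in no remaining term.
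\end{proof}

We turn to ideals that need not be monomial. Let $A$ be a standard graded polynomial ring with maximal homogeneous ideal $\nn$. We give $A[T_1,\ldots,T_k]$ two gradings, called {\it level} and {\it degree}. Elements of $A$ have level $0$ and their usual degree, and $T_j$ has level $1$ and some degree $d_j\geqslant1$. For a finitely generated bigraded module $M$, let $M_s$ be its part of level $s$. It is a graded $A$-module.

Call an integer $\sigma$ {\it admissible} for $M$ if the Koszul homology modules $H_0(T_1,\ldots,T_k;M)$ and $H_1(T_1,\ldots,T_k;M)$ vanish in all levels greater than $\sigma$. These modules are finitely generated and killed by the $T_j$, so all large $\sigma$ are admissible. If $\sigma$ is admissible for a submodule $M'$ and for $M/M'$, then it is admissible for $M$.

\begin{lem}\label{TRANS}
Let $\sigma$ be admissible for $M$, with $M_\sigma\neq0$. There are a homogeneous ideal $I$ in a polynomial ring $R$ and an integer $c$ such that
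$$H^i_{\mi}(R/I^s)\cong H^i_{\nn}(M_{s+\sigma})(-3s-c)\quad\text{for all }s\geqslant1\text{ and }i<\dim A.$$
One can take $\dim R=\dim A+k+4$. If $M_\sigma$ lives in positive degrees, one can instead take $c=0$.
\end{lem}

\begin{proof}
Let $e_1,\ldots,e_m$ be homogeneous generators of the $A$-module $M_\sigma$, of degrees $c_1,\ldots,c_m$. Let $F$ be the free $A[T]$-module on these elements, and let $N\subseteq F$ be generated by the parts of levels $\sigma$ and $\sigma+1$ of the kernel of $F\to M$.

The map $(F/N)_s\to M_s$ is bijective for all $s\geqslant\sigma$. This is clear for $s=\sigma,\sigma+1$. For larger $s$, admissibility says that $M_s$ is the cokernel of the Koszul map
$$\textstyle\bigwedge^2K^k\otimes M_{s-2}\to K^k\otimes M_{s-1}.$$
By induction this cokernel maps onto $(F/N)_s$, and the composite map to $M_s$ is the identity. The assertion follows.

Choose monomials $\mu_1,\ldots,\mu_m$ in new variables $\mathbf v$, none dividing another, with $\deg\mu_l=c_l+c$ for a constant $c$. If all $c_l$ are positive, we may take $\mu_l=v_l^{c_l}$ and $c=0$. In any case we may use only two variables, taking $\mu_l=v_1^{lD}v_2^{c_l+c-lD}$ with $D>\max|c_l-c_{l'}|$ and $c$ large.

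In $A[z_1,\ldots,z_k,\mathbf v]$ put
$$J:=(z_1^{d_1},\ldots,z_k^{d_k}),\qquad\vi:=(\mu_1,\ldots,\mu_m),\qquad\zi:=(z_1,\ldots,z_k,\mathbf v).$$
The substitution $T_j\mapsto z_j^{d_j}$, $e_l\mapsto\mu_l$ identifies $F_{s+\sigma}(-c)$ with $\vi J^s/\zi\vi J^s$. Let $Q\subseteq\vi J$ be the ideal generated by $\zi\vi J$ and the image of $N_{\sigma+1}$. It is homogeneous, and
\begin{equation}\label{SUBQ}
\vi J^s/QJ^{s-1}\cong M_{s+\sigma}(-c)\quad\text{for }s\geqslant1.
\end{equation}

Adjoin two more variables $u_1,u_2$ to obtain $R$, and define
$$\ci:=(u_1^3,u_1u_2^2,u_2^3),\qquad I:=\ci J+u_1^2u_2Q.$$
Every integer between $0$ and $3s$, except $1$, is a sum of $s$ numbers from $\{0,2,3\}$. So $h_s:=u_1^{3s-1}u_2$ is the only monomial of degree $3s$ in $u_1,u_2$ outside $\ci^s$, and $u_1h_s,u_2h_s\in\ci^s$. Since $Q\subseteq J$, it follows that
$$I^s=\ci^sJ^s+h_sQJ^{s-1}.$$

Let $L_s:=\ci^sJ^s+h_s\vi J^s$. Comparing the coefficients of the monomials in $u_1,u_2$ and using \eqref{SUBQ}, we get $L_s/I^s\cong M_{s+\sigma}(-3s-c)$, where the variables outside $A$ act as zero. The generators of $L_s$ do not involve the variables of $A$, so $R/L_s$ has depth at least $\dim A$. The lemma now follows from the exact sequence
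$$0\to L_s/I^s\to R/I^s\to R/L_s\to0.\qedhere$$
\end{proof}

We next construct the modules to which Lemma \ref{TRANS} will be applied. Let $C:=K[\xi_1,\ldots,\xi_n]$ with $n\geqslant0$, and let $E:=H^n(C)$, so that $E=K$ if $n=0$. In $C[\tb]=C[t_1,\ldots,t_k]$, let $t_j$ have level $1$ and degree $w_j\geqslant0$. Fix
\begin{itemize}
\item a finitely generated bigraded $C[\tb]$-module $G=\bigoplus_{s\geqslant0}G_s$ such that each $G_s$ is free over $C$;
\item a finite-dimensional vector space $\U$ of functions $\Z^k\to K$ which contains the constants and is stable under translations.
\end{itemize}
A {\it $\U$-operator} is a $C$-linear map $\D\colon C[\tb]\to G$ of the form
$$\D(\tb^{\lab})=\tb^{\lab}\sum_r\varphi_r(\lab)g_r,$$
where the sum is finite, $\varphi_r\in\U$, and each $g_r\in G$ has level and degree $0$. Let $\D_s$ be its part of level $s$. Note that $\D$ need not commute with the $t_j$.

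\begin{lem}\label{KER}
There is $\sigma_0$, depending only on $\U$ and $G$, with the following property. For every $\sigma\geqslant\sigma_0$ and every $\U$-operator $\D$, there are a homogeneous ideal $I\subseteq R$, an integer $c$, and isomorphisms of graded vector spaces
$$H^{n+2}_{\mi}(R/I^s)\cong\ker(\D_{s+\sigma}\otimes_CE)(-3s-c)\quad\text{for all }s\geqslant1.$$
One can take $\dim R=n+6k+10$. If $G$ lives in non-negative degrees, one can instead take $c=0$.
\end{lem}

\begin{proof}
Let $\eta_{\lab}$ in the dual space $\U^\vee$ be evaluation at $\lab$. It is nonzero because $\U$ contains the constants. Translations induce commuting automorphisms $U_1,\ldots,U_k$ of $\U^\vee$ with $U_j\eta_{\lab}=\eta_{\lab+\mathbf e_j}$. Put
$$B:=\U^\vee\otimes_KC[\tb],\qquad V:=B\oplus G.$$
Let $t_j'$ act on $B$ as $U_j\otimes t_j$, and on $G$ as $t_j$. All the operators $t_j,t'_j$ commute.

Let $F:=\bigoplus_{\lab\in\N^k}C\,\eta_{\lab}\otimes\tb^{\lab}\subseteq B$. It is stable under the $t'_j$. Let $Z\subseteq V$ be the graph of the $C[\tb]$-linear map $B\to G$ that sends $\eta\otimes1$ to $\sum_r\eta(\varphi_r)g_r$. It is stable under the $t_j$ and is isomorphic to $B$ over $C[\tb]$. Both $F_s$ and $Z_s$ are free direct summands of the free $C$-module $V_s$, and inside $V_s\otimes_CE$ we have
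\begin{equation}\label{CAP}
(F_s\otimes_CE)\cap(Z_s\otimes_CE)\cong\ker(\D_s\otimes_CE).
\end{equation}

Take coordinates $y_0,y_1$ on $\PP^1$ and $x_0,x_1,x_2$ on $\PP^2$, and put $\Omega_e:=H^0(\PP^2,\Omega^1(e))$. Recall that $\Omega_e=0$ for $e\leqslant1$, and that $\bigoplus_e\Omega_e$ is generated by $\Omega_2$. Define
\begin{equation}\label{MOD}
M_s:=\bigoplus_{e\geqslant s+2}\Big(F_s\,y_0^e\ \oplus\ \bigoplus_{0<l<e}V_s\,y_0^{e-l}y_1^l\ \oplus\ Z_s\,y_1^e\Big)\otimes_K\Omega_e
\end{equation}
and $M:=\bigoplus_{s\geqslant0}M_s$. The degree of an element is $e$ plus its degree in $V$. Let $A$ be the polynomial ring over $C$ in six variables, acting on $M$ as the products $y_0x_l$ and $y_1x_l$. Adjoin $6k$ variables $T$ of level $1$, acting as $t_j'y_0x_l$ and $t_jy_1x_l$, of degree $w_j+1$. These operators preserve $M$ and commute, so $M$ is a bigraded $A[T]$-module.

We claim that $M$ is finitely generated. The middle terms in \eqref{MOD} form a submodule $M'$. The quotient $M/M'$ is the direct sum of two modules, formed by the first and by the last terms. They are generated by $F_0y_0^2\otimes\Omega_2$ and $Z_0y_1^2\otimes\Omega_2$. In a middle term with $e\geqslant3$, one of $y_0,y_1$ has exponent at least $2$. Hence, if $e>s+2$, the $(s,e)$-part of $M'$ is generated by its $(s,e-1)$-part. For large $s$ we have $V_s=\sum_jt_jV_{s-1}=\sum_jt'_jV_{s-1}$, so the $(s,s+2)$-part of $M'$ is generated by its $(s-1,s+1)$-part. Each part is finitely generated over $C$, and the claim follows.

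Up to isomorphism, neither $M'$ nor $M/M'$ depends on $\D$. So there is $\sigma_0\geqslant0$, independent of $\D$, such that every $\sigma\geqslant\sigma_0$ is admissible for $M$. As $n+2<\dim A$, by Lemma \ref{TRANS} it remains to prove that
\begin{equation}\label{GOAL}
H^{n+2}_{\nn}(M_s)\cong\ker(\D_s\otimes_CE).
\end{equation}

Since $M_s$ is free over $C$, its only local cohomology with support in $(\xi_1,\ldots,\xi_n)$ is $M_s\otimes_CE$, in cohomological degree $n$. Hence $H^{n+2}_{\nn}(M_s)\cong H^2_{\nn'}(M_s\otimes_CE)$, where $\nn'$ is generated by the other six variables of $A$. Over the polynomial ring in these six variables, $M_s\otimes_CE$ splits as a direct sum according to the degree in $V_s\otimes_CE$. Fix such a degree. Let $F',Z'\subseteq V'$ be the corresponding finite-dimensional components of $F_s\otimes E$, $Z_s\otimes E$ and $V_s\otimes E$.

Let $\mathcal K\subseteq V'\otimes\mathcal O_{\PP^1}$ be the sheaf of sections whose value at $(1:0)$ lies in $F'$ and whose value at $(0:1)$ lies in $Z'$. Then $H^0(\mathcal K)=F'\cap Z'$. For $e\geqslant1$ we have $H^1(\mathcal K(e))=0$, and $H^0(\mathcal K(e))$ is the space in parentheses in \eqref{MOD}, formed with $F',V',Z'$. So our summand defines the sheaf $\mathcal K\boxtimes\Omega^1$ on the Segre variety $\PP^1\times\PP^2\subseteq\PP^5$. By the K\"unneth formula, the part of its $H^2_{\nn'}$ indexed by $e\in\Z$ is
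$$\big(H^0(\mathcal K(e))\otimes H^1(\Omega^1(e))\big)\ \oplus\ \big(H^1(\mathcal K(e))\otimes\Omega_e\big).$$
The second summand is always zero. The first is $F'\cap Z'$ for $e=0$ and is zero otherwise, because $H^1(\Omega^1(e))$ is $K$ for $e=0$ and zero otherwise. Together with \eqref{CAP}, this proves \eqref{GOAL}.
\end{proof}

\section{Local cohomology of powers of ideals}

We first determine the $a_i$-invariants of powers of cover ideals. The field is arbitrary, and the hypergraphs below do not depend on it.

\begin{thm}\label{T1}
For a function $f\colon\{2,3,\ldots\}\to\Z\cup\{-\infty\}$ the following are equivalent:
\begin{enumerate}
\item $f$ is asymptotically quasi-linear;
\item for every large integer $d$ there are a hypergraph $\HH$ and an index $i$ such that $a_i(R/J(\HH)^s)=f(s)+ds$ for all $s\geqslant2$;
\item there are a monomial ideal $I$ and integers $i,d$ such that $a_i(R/I^s)=f(s)+ds$ for all $s\geqslant 2$.
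\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). By \cite{HoT}, the function $a_i(R/I^s)$ is asymptotically quasi-linear for every monomial ideal $I$, so (3) implies (1). We prove that (1) implies (2). If $f$ is always $-\infty$, take the ideal $(x_1x_2)$ and $i=0$. Otherwise choose $p\geqslant2$ and $s_0\geqslant2$ as in the definition of quasi-linearity, and let $d'$ be any large integer.

\medskip
\noindent{\it Step $1$: The monomials.} For each $t$ with $2\leqslant t<s_0+p$ and $f(t)\ne-\infty$, we form a {\it block} of squarefree monomials. Different blocks use disjoint sets of variables.

The block $t$ contains $t$ pairwise coprime nonconstant monomials, which we call {\it isolated}, whose product $\delta_t$ has degree $f(t)+d't$. If $t\geqslant s_0$, we take $f(t+p)-f(t)+d'p$ further variables, with product $\pi_t$, and distribute them among the cells of a $p\times p$ array so that no cell is empty. The product of the variables in a row of the array is called a {\it row}, and {\it columns} are defined in the same way. We add these $2p$ monomials to the block. All these choices are possible for large $d'$.

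Let $\Sc$ be the union of the blocks, and let $\x$ be the set of all their variables. An {\it $s$-word} is a sequence $\g=(g_1,\ldots,g_s)$ in $\Sc$, and we put $\Pi\g:=g_1\cdots g_s$. Give the variables positive rational weights so that each isolated monomial has weight $1$ and each cell has weight $1/p$. Then every element of $\Sc$ has weight $1$. Therefore, for any two $s$-words,
\begin{equation}\label{DIV}
\Pi\g\text{ divides }\Pi\g'\quad\text{only if}\quad\Pi\g=\Pi\g'.
\end{equation}

Let $s\geqslant2$ with $f(s)\ne-\infty$. Put $\omega_s:=\delta_s$ if $s<s_0$, and $\omega_s:=\delta_t\pi_t^m$ if $s=t+pm$ with $s_0\leqslant t<s_0+p$ and $m\geqslant 0$. Then $\omega_s$ is the product of an $s$-word, and
\begin{equation}\label{DEG}
\deg\omega_s=f(s)+d's.
\end{equation}

\medskip
\noindent{\it Step $2$: The ideal.} We single out the monomials $\omega_s$ by {\it rules} of two kinds.
\begin{itemize}
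\item There is an {\it exclusion} $(g,g')$ whenever $g,g'\in\Sc$ lie in different blocks, and whenever $g=g'$ is isolated. A word {\it breaks} this rule if $g$ and $g'$ occur in it at two different positions.
\item There is an {\it implication} $(g,g')$ whenever $g\ne g'$ lie in the same block and either $g'$ is isolated, or both are rows, or both are columns. A word {\it breaks} this rule if $g$ occurs in it and $g'$ does not.
\end{itemize}
Number the rules $1,\ldots,k$, and let $\y:=\{y_0,y_1,\ldots,y_k\}$. Give each exclusion $(g,g')$ two marks of its own, labelled $g$ and $g'$. Give each implication $(g,g')$ one mark of its own, labelled $g$. Let $\T$ consist of these marks and one more mark $0$. The number $r:=|\T|$ does not depend on $d'$.

For $e\in\Sc$ and $T\subseteq\T$, say that rule $j$ {\it charges} $(e,T)$ in any of the following cases: $T$ contains two marks of this rule; $T$ contains a mark of this rule whose label is not $e$; the rule is an implication of the form $(g,e)$. Let $y(e,T)$ be the product of the $y_j$ over the rules that charge $(e,T)$. Define
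$$N_T:=\begin{cases}\sum_{e\in\Sc}\big(e\cdot y(e,T)\big)&\text{if }0\notin T,\\[2pt] \sum_{e\in\Sc}e\cdot y(e,T)\cdot\big((y_0)+(x\in\x\mid x\text{ does not divide }e)\big)&\text{if }0\in T.\end{cases}$$
These ideals are squarefree, and $N_T\supseteq N_{T'}$ for $T\subseteq T'$. Define $M_s$ and $Q$ by \eqref{MS} and \eqref{QQ}. Let $i:=k+r$, and let $I:=Q^*$ be the expansion with $q=i+1$. It is a nonzero proper squarefree monomial ideal, so $I=J(\HH)$ for some hypergraph $\HH$.

\medskip
\noindent{\it Step $3$: The ideals $M_s[\omega]$.} Fix $s\geqslant2$ and a monomial $\omega\in K[\x]$. For an $s$-word $\g$, let $c_j(\g)$ be the least number of pairs $(g_l,T_l)$ charged by rule $j$, over all placements $T_1,\ldots,T_s$ of the marks. By the definitions,
\begin{equation}\label{BREAK}
c_j(\g)=0\quad\text{if and only if}\quad\g\text{ breaks rule }j.
\end{equation}
If $\Pi\g$ divides $\omega$, put $c_0(\g):=0$ when some variable of $\omega/\Pi\g$ fails to divide some $g_l$, and $c_0(\g):=1$ otherwise. The charges of a rule depend only on the positions of its own marks, so all these minima can be attained at once. Hence
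\begin{equation}\label{GEN}
M_s[\omega]=\big(y_0^{c_0(\g)}y_1^{c_1(\g)}\cdots y_k^{c_k(\g)}\ \big|\ \g\text{ is an $s$-word and }\Pi\g\text{ divides }\omega\big).
\end{equation}
We distinguish three cases.

\smallskip
\noindent{\it Case $1$: $\omega$ is not the product of an $s$-word.} We claim that $M_s[\omega]$ is degenerate. This is clear if $c_0(\g)=0$ for all words in \eqref{GEN}. So assume that $c_0(\g)=1$ for one of them. Then $\omega/\Pi\g\ne1$, and each of its variables divides every entry of $\g$. Thus $\g$ consists either of copies of one element of $\Sc$, or of copies of one row and one column of an array. As $p\geqslant2$, no other element of $\Sc$ divides $\omega$.

If both a row and a column occur, a variable of the row outside the column has exponent in $\omega$ equal to the multiplicity of the row in $\g$, and similarly for the column. So in either situation every word in \eqref{GEN} is a permutation of $\g$, and $M_s[\omega]$ is principal. If $g_1$ is isolated, $\g$ breaks the exclusion $(g_1,g_1)$. Otherwise $\g$ breaks an implication $(g_1,g')$ with $g'$ isolated. The claim follows from \eqref{BREAK}.

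\smallskip
\noindent{\it Case $2$: $\omega$ is the product of an $s$-word, and either $f(s)=-\infty$ or $\omega\ne\omega_s$.} We claim that some $y_j$ does not divide the greatest common divisor of $M_s[\omega]$. Suppose the contrary. By \eqref{BREAK}, no $s$-word with product $\omega$ breaks a rule. Let $\g$ be such a word. Its entries lie in one block $t$, and each isolated monomial of this block occurs exactly once.

If the block has an array, the $p$ rows and the $p$ columns have the same product. Replace a full set of rows in $\g$ by a full set of columns as many times as possible. In the resulting word some row is absent, so by the implications all rows are absent. Hence all rows have the same multiplicity in $\g$, and by symmetry so do all columns. It follows that $f(s)\ne-\infty$ and $\omega=\omega_s$, a contradiction.

\smallskip
\noindent{\it Case $3$: $f(s)\ne-\infty$ and $\omega=\omega_s$.} We claim that the greatest common divisor of $M_s[\omega]$ is $y_0y_1\cdots y_k$. By \eqref{DIV}, every word $\g$ in \eqref{GEN} has product $\omega_s$, so $c_0(\g)=1$. Such a word lies in one block and contains each isolated monomial of that block once. The exponent of $\omega_s$ in a cell is the sum of the multiplicities of the row and the column through it, and this exponent is the same for all cells. So all rows have the same multiplicity, and so do all columns. Thus $\g$ breaks no rule, and $c_j(\g)\geqslant1$ for all $j$.

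It remains to find, for each rule $j$, a word with $c_j(\g)=1$. For an exclusion, take any word in \eqref{GEN} and put both marks on the first position. For an implication $(g,g')$, choose a word in \eqref{GEN} in which $g'$ occurs at most once. This is possible because $\pi_t^m$ can be written using only rows or using only columns. Put the mark on $g'$ if it occurs, and anywhere otherwise. At most one position is charged, and the claim follows.

\medskip
\noindent{\it Step $4$: The local cohomology.} By Lemma \ref{MARK} and Case 1, the ideal $Q^s$ satisfies the hypothesis of Lemma \ref{ISO}. Only the monomials $\omega\prod_\rho\zeta_\rho$, where $\omega$ is the product of an $s$-word and every $\zeta_\rho$ is an $s$-hole, can contribute to $H^i_{\mi}(R/I^s)$.

We compute their contributions by Lemmas \ref{EXP} and \ref{GCD}, noting that $i=(k+1)+r-1$. In Case 2 the contribution is zero. In Case 3 it is a copy of $K$ in degree $\deg\omega_s+3rs$. Since $s$-holes exist for every $s\geqslant2$, Equation \eqref{DEG} gives
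$$a_i(R/J(\HH)^s)=f(s)+(d'+3r)s\quad\text{for all }s\geqslant2.$$
As $d'$ is an arbitrary large integer, this proves (2).
\end{proof}

The exponent $s=1$ has to be left out of (2), because $a_i(R/J(\HH))\leqslant0$ by Lemma \ref{TA}.

\begin{cor}
There are a hypergraph $\HH$ and an index $i$ such that $a_i(R/J(\HH)^s)$ is finite for all $s\geqslant2$, but $a_i(R/J(\HH)^s)/s$ has no limit. Moreover, every asymptotically periodic subset of $\{2,3,\ldots\}$ equals $\{s\geqslant 2\mid H^i_{\mi}(R/J(\HH)^s)=0\}$ for some $\HH$ and $i$.
\end{cor}

\begin{proof}
For the first assertion take $f(s)=(-1)^ss$. For the second let $f$ be $-\infty$ on the given set and $0$ elsewhere.
\end{proof}

We now pass to homogeneous ideals. The next proof encodes a Diophantine equation by an operator which is diagonal on monomials. This idea is known from the theory of linear partial differential equations (see \cite{DL}).

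\begin{thm}\label{T2}
Assume that $K$ has characteristic zero. For every $P\in\Z[\lambda_1,\ldots,\lambda_k]$ and $\w\in\N^k$ there is a homogeneous ideal $I$ such that, for all $s\geqslant 1$,
$$a_2(R/I^s)=3s+\max\{\w\cdot\lab\mid \lab\in\N^k,\ |\lab|=s,\ P(\lab)=0\},$$
where $\max\emptyset=-\infty$.
\end{thm}

\begin{proof}
We use Lemma \ref{KER} with $n=0$ and with $k+1$ variables $t_0,t_1,\ldots,t_k$ of degrees $0,w_1,\ldots,w_k$. Let $G:=K[t_0,\ldots,t_k]$. Choose $D\geqslant\max\{1,\deg P\}$, and let $\U$ be the space of polynomial functions on $\Z^{k+1}$ of degree at most $2D$. Fix $\sigma\geqslant\sigma_0$. The function
$$\varphi(\lambda_0,\lab):=P(\lab)^2+(\lambda_0-\sigma)^2$$
belongs to $\U$. Let $\D$ be the $\U$-operator which multiplies the monomial with exponent $(\lambda_0,\lab)$ by $\varphi(\lambda_0,\lab)$. As $K$ has characteristic zero, the kernel of $\D_{s+\sigma}$ is spanned by the monomials with $\lambda_0=\sigma$, $|\lab|=s$ and $P(\lab)=0$. Lemma \ref{KER}, with $c=0$, yields an ideal $I$ such that
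$$H^2_{\mi}(R/I^s)\cong\bigoplus_{\lab\in\N^k,\ |\lab|=s,\ P(\lab)=0}K(-\w\cdot\lab-3s)$$
for all $s\geqslant1$. The theorem follows.
\end{proof}

\begin{cor}
Assume that $K$ has characteristic zero.
\begin{enumerate}
\item There is a homogeneous ideal $I$ such that $H^2_{\mi}(R/I^s)=0$ if $s$ is $1$ or a prime, and $a_2(R/I^s)=3s+s'-2$ otherwise, where $s'$ is the largest proper divisor of $s$.
\item There is no algorithm which decides, for a homogeneous ideal $I$ given by generators with rational coefficients, whether $H^2_{\mi}(R/I^s)=0$ for all $s\gg0$. The same holds for vanishing for all $s\geqslant1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $P=\lambda_1+\lambda_2+\lambda_3-(\lambda_1+2)(\lambda_2+2)$ and $\w=(1,0,0)$.

For (2), we use the negative solution of Hilbert's tenth problem \cite{M}. It provides $P_0\in\Z[\nu,\lambda_2,\ldots,\lambda_k]$ such that no algorithm decides, given $\nu\in\N$, whether $P_0(\nu,\cdot)$ has a zero in $\N^{k-1}$. View $P_0(\nu,\cdot)$ as a polynomial in $\lambda_1,\ldots,\lambda_k$, and let $I_\nu$ be the ideal given by Theorem \ref{T2} with $\w=\mathbf 0$. Then $H^2_{\mi}(R/I_\nu^s)$ vanishes for all $s$ if there is no zero, and is nonzero for all large $s$ otherwise.

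It remains to see that $I_\nu$ can be computed from $\nu$. The construction is defined over $\mathbb Q$, and one choice of $\U$ and $\sigma$ serves for all $\nu$. For $s=\sigma,\sigma+1$, the $A$-module $M_s$ in \eqref{MOD} is generated by its part with $e=s+2$, which has an explicit basis. It is a submodule of the finitely generated $A$-module obtained by replacing $F_s$ and $Z_s$ with $V_s$, and the latter does not depend on $\nu$. So the relations $N_{\sigma+1}$ in Lemma \ref{TRANS}, and hence generators of $I_\nu$, can be computed with Gr\"obner bases.
\end{proof}

Finally, we use Lemma \ref{KER} with $n>0$ to produce large modules of finite length.

\begin{thm}\label{T3}
Assume that $K$ is not algebraic over a finite field, and let $k\geqslant3$. There are a homogeneous ideal $I$ in $7k+10$ variables and $\varepsilon>0$ such that $H^{k+2}_{\mi}(R/I^s)$ has finite length for all $s$ and vanishes for odd $s$, while for large even $s$ it has length at least $\varepsilon s^{k(k-1)}$ and is nonzero in some degree at most $-\varepsilon s^{k-1}$.
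\end{thm}

\begin{proof}
The field $K$ contains $\mathbb Q$ or a rational function field, so it has multiplicatively independent elements $q_1,\ldots,q_k$. The elements $\theta_{\lab}:=q_1^{\lambda_1}\cdots q_k^{\lambda_k}$ are then pairwise distinct. Let $\chi(\lab)$ be $1$ if $|\lab|$ is odd and $0$ otherwise. Let $\U$ be spanned by $\chi$ and the functions $\lab\mapsto\theta_{\lab}^j$ for $0\leqslant j\leqslant k-1$. It contains the constants and is stable under translations.

Take $n=k$, and let all $t_j$ have degree $0$. Put
$$G:=C[\tb](1)\oplus C[\tau]^{k-1}\oplus C[\tb],$$
where the shift concerns the degree, and every $t_j$ acts on $C[\tau]$ as $\tau$. With $L_{\lab}:=\sum_{j=1}^k\theta_{\lab}^{j-1}\xi_j$, the formula
$$\D(\tb^{\lab}):=\Big(L_{\lab}\tb^{\lab},\ \big(\theta_{\lab}^j\tau^{|\lab|}\big)_{0\leqslant j\leqslant k-2},\ \chi(\lab)\tb^{\lab}\Big)$$
defines a $\U$-operator. Apply Lemma \ref{KER} with an even $\sigma$ and with $\dim R=7k+10$.

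If $s$ is odd, the last component of $\D_{s+\sigma}$ is the identity, so $H^{k+2}_{\mi}(R/I^s)=0$.

Let $s$ be even, and let $N:=\binom{s+\sigma+k-1}{k-1}$ be the number of $\lab\in\N^k$ with $|\lab|=s+\sigma$. By graded duality, the part of degree $-k-e$ of $\ker(\D_{s+\sigma}\otimes_CE)$ is dual to $W_e$, where $W$ is the cokernel of the transpose of $\D_{s+\sigma}$. Explicitly, $W$ is the quotient of $\bigoplus_{|\lab|=s+\sigma}C/(L_{\lab})$ by the submodule generated by the $k-1$ vectors $(\theta_{\lab}^j)_{\lab}$, for $0\leqslant j\leqslant k-2$.

At a nonzero point of $\overline K^k$, at most $k-1$ of the forms $L_{\lab}$ vanish, since the corresponding $\theta_{\lab}$ are roots of a nonzero polynomial of degree less than $k$. By the Vandermonde determinant, the $k-1$ vectors span the fiber of the direct sum at this point. Hence $W$ has finite length. On the other hand,
\begin{align*}
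\dim_KW_e&\geqslant N\binom{e+k-2}{k-2}-(k-1)\binom{e+k-1}{k-1}\\
&=(N-k+1-e)\binom{e+k-2}{k-2}.
\end{align*}
Thus $W_{N-k}\ne0$, and summing over $0\leqslant e\leqslant N-k$ gives $\ell(W)\geqslant\binom Nk$.

Consequently $H^{k+2}_{\mi}(R/I^s)$ has finite length, at least $\binom Nk$, and is nonzero in degree $3s+c-N$. Since $N$ is a polynomial in $s$ of degree $k-1\geqslant2$, the proof is complete.
\end{proof}

Taking $k=10$ gives the following answer to the question of Dao and Monta\~no.

\begin{cor}
Over every field which is not algebraic over a finite field, there is a homogeneous ideal $I$ in $80$ variables such that $H^{12}_{\mi}(R/I^s)$ has finite length for all $s$, and
$$\liminf_{s\to\infty}\frac{\ell(H^{12}_{\mi}(R/I^s))}{s^{80}}=0,\qquad\limsup_{s\to\infty}\frac{\ell(H^{12}_{\mi}(R/I^s))}{s^{80}}=\infty.$$
\end{cor}

\end{document}
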